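\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf\large On the Uniqueness of Quantum Equilibrium\\ among Nonlocal Functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that, for a Bohmian system with at least two degrees of freedom, $|\psi|^2$ is the only equivariant distribution whose shape near each configuration is insensitive to the wave function on some open set, however small or remote. No regularity of the functional is assumed. This proves the conjectures of Goldstein and Struyve on weakly local and finite range functionals. We also prove their conjecture that equivariance for all potentials implies uniqueness without any locality assumption.
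\end{abstract}

\section{Introduction}

The statistical predictions of Bohmian mechanics rest on the quantum equilibrium distribution $|\psi|^2$. This distribution is {\em equivariant}: transporting it along the particle trajectories gives the same result as recomputing it from the evolved wave function. D\"urr {\em et al.}\ \cite{dgz} made this property the basis for using $|\psi|^2$ as the measure of typicality. It is therefore important to know whether other distributions share it.

Goldstein and Struyve \cite{gs} proved that no other {\em local} functional does. Local means that the density at $q$ is, up to normalization, a sufficiently differentiable function of $q$ and of finitely many derivatives of $\psi$ at $q$. As far as we know this is still the strongest uniqueness theorem available, and it is the one invoked in later discussions of typicality \cite{ds}. The same authors conjectured, on heuristic grounds, that uniqueness persists when the density at $q$ may depend on the germ of $\psi$ at $q$ ({\em weak locality}), or on $\psi$ in a ball of fixed radius around $q$ ({\em finite range}). They also suggested that, except on the line, equivariance for all potentials should suffice by itself, and they asked whether properties such as heredity under passage to subsystems characterize quantum equilibrium.

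In this paper we prove these three conjectures, and show that heredity does characterize quantum equilibrium among equivariant functionals with positive densities. Our main result requires much less than finite range. It is enough that each configuration have a {\em blind spot}: an open set on which $\psi$ can be changed without affecting relative probabilities near that configuration. The dependence on the rest of $\psi$ is arbitrary. We assume neither differentiability nor measurability of the functional, nor that it is given by a density. The Hamiltonian is fixed, and may have Coulomb singularities.

The proposal to combine the time evolution with distant changes of the wave function is from \cite{gs}. What we add is a way of arranging these operations in exactly closed loops, and a computation of the resulting displacement of the configuration. Displacements produced by closed loops have also been studied in optimal transport, where Abdelgalil and Georgiou \cite{ag} determined the holonomy of loops of positive densities on a compact manifold. There the gradient velocity field can be chosen freely, whereas here it must come from Schr\"odinger's equation.

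Section \ref{bm} fixes the setting, and Section \ref{eq} contains the definitions and some examples. The main theorem is proved in Section \ref{main}. Finite range, equivariance for all potentials and heredity are treated in Sections \ref{range}, \ref{univ} and \ref{her}.

\section{Bohmian mechanics}\label{bm}

We consider spinless particles with configuration space $\R^M$, and rescale the coordinates so that $\hbar$ and all masses equal one. The potential $V$ is real and smooth on $\Omega=\R^M\setminus\Sigma$, where $\Sigma$ is a closed, possibly empty, set of $(M-1)$-dimensional Hausdorff measure zero. This includes Coulomb systems of $N$ particles in $\R^3$. Radial projection from a point $q\in\Omega$ maps $\Sigma$ to a null subset of the sphere, so almost every line through $q$ lies in $\Omega$. In particular $\Omega$ is connected.

The Hamiltonian $H$ is any self-adjoint extension of $-\frac12\Delta+V$ on $C_c^\infty(\Omega)$, and we write $\psi_t=e^{-itH}\psi$. Wave functions are the nonzero elements of a complex linear space $\D$ that is invariant under this evolution and satisfies
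\[
C_c^\infty(\Omega)\subset\D\subset C^\infty(H):=\bigcap_n \operatorname{Dom}(H^n)\,.
\]
One can always take $\D=C^\infty(H)$, the class used in the existence theory of \cite{berndl}. The norms $\|f\|_n=\sum_{j\le n}\|H^jf\|_{L^2}$ are conserved. By interior elliptic regularity, for every $m$ and every compact $K\subset\Omega$ there are $n$ and $C$ with
\begin{equation}\label{ell}
\|f\|_{C^m(K)}\le C\|f\|_n\,,\qquad f\in C^\infty(H)\,.
\end{equation}
Hence $\psi_t(q)$ is smooth on $\R\times\Omega$.

Let $\Omega_\psi=\{q\in\Omega\,|\,\psi(q)\ne0\}$. The configuration obeys the guidance equation
\begin{equation}\label{guide}
\frac{dQ_t}{dt}=v^{\psi_t}(Q_t)\,,\qquad v^\psi=\im\frac{\nabla\psi}{\psi}\,.
\end{equation}
We write $\Phi^\psi_t$ for the map $Q_0\mapsto Q_t$. It is a diffeomorphism from an open subset of $\Omega_\psi$ onto an open subset of $\Omega_{\psi_t}$, and it carries $|\psi|^2dq$ to $|\psi_t|^2dq$. Global existence of trajectories will not be needed.

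\section{Equivariance}\label{eq}

A {\em functional} $P$ is any assignment of a Borel probability measure $P^\psi$ on $\Omega_\psi$ to each wave function $\psi$. (As in \cite{gs}, no probability is given to the set where the dynamics is undefined.) It is {\em equivariant} if
\begin{equation}\label{equi}
P^{\psi_t}(\Phi_t^\psi(A))=P^\psi(A)
\end{equation}
for all $\psi$ and $t$ and all Borel sets $A$ in the domain of $\Phi^\psi_t$. Quantum equilibrium is the equivariant functional $P_e^\psi(dq)=|\psi|^2dq/\|\psi\|_{L^2}^2$.

Since $|\psi|^2$ is smooth and positive on $\Omega_\psi$, we can always write $P^\psi=F^\psi|\psi|^2dq$ with $F^\psi$ a generalized function on $\Omega_\psi$. Then (\ref{equi}) reads
\begin{equation}\label{F}
F^{\psi_t}\circ\Phi^\psi_t=F^\psi\,,
\end{equation}
and $P^\psi=P_e^\psi$ precisely when $F^\psi$ is constant. We will repeatedly use the following consequence of (\ref{F}) for short times.
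\begin{itemize}
\item[(C)] If $F^\psi$ is locally constant for every $\psi$, then $F^{\psi_t}(q)$ is constant along every path in $(t,q)$ on which $\psi_t(q)\neq0$.
\end{itemize}

For measures $\mu$ and $\nu$ we write ``$\mu\sim\nu$ on $B$'' if $\mu|_B=\kappa\,\nu|_B$ for some $0<\kappa<\infty$. We say that $P$ has {\em finite range} if there is an $r>0$ such that $P^\psi\sim P^{\psi'}$ on an open set $O$ whenever $\psi$ and $\psi'$ agree at all points within distance $r$ of $O$.

We say that $P$ has a {\em blind spot at} $q_0\in\Omega$ if there are disjoint open sets $U\ni q_0$ and $W\neq\emptyset$ in $\Omega$ such that
\begin{equation}\label{blind}
P^{\psi+\phi}\sim P^\psi\quad\text{on }B
\end{equation}
for all $\psi$, all $\phi\in C_c^\infty(W)$, and all open balls $B\subset U$ in which $\Omega_\psi$ is dense. This holds in particular if $P^{\psi+\phi}\sim P^\psi$ on all of $U$. The weaker form with balls will be convenient in Section \ref{her}.

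\vspace{0.4cm}\noindent
{\bf Example 1} Let $P^\psi=N^\psi g^\psi(q)\,dq$, where $N^\psi$ is a normalization constant and $g^\psi(q)$ is determined, in any manner whatever, by $q$ and the restriction of $\psi$ to the ball of radius $r$ about $q$. Then $P$ has finite range. This covers $P_e$ and all the local, weakly local and finite range functionals of \cite{gs}. A functional of finite range has a blind spot at every point: take $U$ bounded and $W$ farther than $r$ from $U$.

\vspace{0.4cm}\noindent
{\bf Example 2} Let $P^\psi$ have density proportional to
\[
|\psi(q)|^2\int_{q_1'<q_1}|\psi(q')|^2dq'\,.
\]
This functional depends on $\psi$ in a whole half-space, but has a blind spot at every point. For $M=1$ and Schwartz wave functions the integral is constant along trajectories, whatever the potential, so $P$ is equivariant. (It then belongs to the family in Example 4 of \cite{gs}.) Thus Theorems \ref{t1} and \ref{t3} below fail on the line.

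\vspace{0.4cm}\noindent
{\bf Example 3} Suppose that $H$ has a real eigenfunction $\varphi\in\D$, and let $\varphi(q_*)\ne0$. Put $P^\psi=\frac12(P_e^\psi+\delta_{q_*})$ if $\psi$ is a multiple of $\varphi$, and $P^\psi=P_e^\psi$ otherwise. Since $v^\varphi=0$, this functional is equivariant. It has a blind spot at every point other than $q_*$. So not even one point can be exempted from the hypothesis of Theorem \ref{t1}.

\section{Uniqueness of equivariant distributions}\label{main}

\begin{theorem}\label{t1}
Let $M\ge2$. If $P$ is equivariant and has a blind spot at every point of $\Omega$, then $P=P_e$.
\end{theorem}

The proof uses two fast wave packets. One leaves the blind spot at the initial time and the other enters it at the final time. Each displaces the configuration as it passes. Adding and removing the packets in turn restores $\psi$ exactly, while the configuration undergoes the commutator of the two displacements. Hence $P^\psi$ is invariant, up to a factor, under all such commutators.

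We first fix some notation. For a unit vector $e$, an amplitude $a\in C_c^\infty(\R^M)$ and a large parameter $k$, put
\[
a_s(q)=a(q-se)\,,\qquad \theta(s,q)=k\,(e\cdot q-s/2)\,.
\]
Here $s=kt$ is a rescaled time. For $k$-dependent functions of $(s,q)$ we write $u\simeq u'$ if $u-u'=O(1/k)$ and $\nabla(u-u')=O(1)$, uniformly on the set in question. For instance, $\psi_{s/k}\simeq\psi$ on compact sets. Vector fields are identified with first order differential operators, and $e^X$ is the time-one flow of $X$.

The proof consists of the following five steps. Only the last two use $M\geq2$.
\begin{itemize}
\item[(P1)] Let $J$ be a compact interval with $\supp a_s\subset\Omega$ for $s\in J$, and let $s_0\in J$. Define $\phi\in\D$ by requiring that $\phi_{s/k}=a_se^{i\theta}$ at $s=s_0$. Then $\phi_{s/k}\simeq a_se^{i\theta}$ on $J\times K$ for every compact $K\subset\Omega$.

\item[(P2)] Let $B$ be an open ball with $\bar B\subset\Omega_\psi$, let $\rho=|\psi|^2$, and let $\sup|a|^2<\min_{\bar B}\rho$. Suppose that, in the direction $e$, the support of $a_{s_1}$ lies entirely behind $\bar B$ and that of $a_{s_2}$ entirely ahead of it. Put
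\[
\alpha(q)=\int_\R|a(q+ue)|^2du\,,\qquad X=\frac{\alpha}{\rho}\,e\cdot\nabla\,,\qquad d=\frac{\max_{\bar B}\alpha}{\min_{\bar B}\rho}\,.
\]
Let $\Psi\in\D$ depend on $k$, with $\Psi_{s/k}\simeq\psi+a_se^{i\theta}$ on $[s_1,s_2]\times\bar B$. Then, on any compact subset of $B$ at distance greater than $d$ from $\pa B$, the Bohm flow of $\Psi$ from time $s_1/k$ to time $s_2/k$ and its inverse are defined for large $k$, and converge uniformly to $e^X$ and $e^{-X}$. (The case $a=0$ is included.)

\item[(P3)] Let $U,W$ be as in (\ref{blind}), let $B\subset U$ be an open ball, and let $\phi,\chi\in\D$ with $\phi\in C_c^\infty(W)$ and $\chi_t\in C_c^\infty(W)$. Suppose that $\psi$, $\psi+\phi$, $\psi+\chi$ and $\psi+\phi+\chi$ have no zeros in $B$ at the times $0$ and $t$. Put
\begin{equation}\label{loop}
h=(\Phi_t^{\psi})^{-1}\circ\Phi_t^{\psi+\chi}\circ(\Phi_t^{\psi+\phi+\chi})^{-1}\circ\Phi_t^{\psi+\phi}\,,
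\end{equation}
on those points of $B$ whose four successive images exist and lie in $B$. Then there is a $\kappa>0$ such that $P^\psi(h(A))=\kappa P^\psi(A)$ for all Borel sets $A$ in the domain of $h$.

\item[(P4)] If $P$ has a blind spot at $q_0$ and $\psi(q_0)\neq0$, then $F^\psi$ is constant near $q_0$.

\item[(P5)] $F^\psi$ has the same value on all components of $\Omega_\psi$.
\end{itemize}

\noindent
{\em Proof of} (P1): This is the standard WKB construction. For a smooth $b(s,q)$ with compact support in $\Omega$,
\[
(ik\pa_s-H)(be^{i\theta})=e^{i\theta}\big[ik(\pa_s+e\cdot\nabla)b-Hb\big]\,.
\]
Put $b_0=a_s$ and
\[
b_{j+1}(s,q)=-i\int_{s_0}^s(Hb_j)\big(s',q-(s-s')e\big)\,ds'\,.
\]
Each $b_j(s,\cdot)$ is smooth and supported in $\supp a_s$, and $i(\pa_s+e\cdot\nabla)b_{j+1}=Hb_j$. The function $u=e^{i\theta}\sum_{j=0}^Nk^{-j}b_j$ therefore equals $\phi_{s/k}$ at $s=s_0$ and satisfies
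\[
(ik\pa_s-H)u=-k^{-N}e^{i\theta}Hb_N\,.
\]
The right hand side is $O(k^{2n-N})$ in $\|\cdot\|_n$. Duhamel's formula gives $\|\phi_{s/k}-u\|_n=O(k^{2n-N-1})$. Take $n$ from (\ref{ell}) with $m=1$, and $N=2n$. Then $\phi_{s/k}\simeq u\simeq a_se^{i\theta}$.

\vspace{0.3cm}\noindent
{\em Proof of} (P2): Write $q=(x,y)$, with $x=e\cdot q$ and $y$ the transverse coordinates. Let a dot denote $d/ds$ along a trajectory, and put $z=\bar\psi a_se^{i\theta}$. On $\bar B$ we have
\begin{align*}
|\Psi_{s/k}|^2&=\rho+|a_s|^2+2\re z+O(1/k)\,,\\
k^{-1}\im(\bar\Psi_{s/k}\nabla\Psi_{s/k})&=(|a_s|^2+\re z)\,e+O(1/k)\,.
\end{align*}
The first quantity is bounded away from zero for large $k$. As long as the trajectory stays in $B$, (\ref{guide}) thus gives $\dot x=O(1)$, $\dot y=O(1/k)$ and
\begin{equation}\label{three}
\rho\,\dot x-|a_s|^2(1-\dot x)+(2\dot x-1)\re z=O(1/k)\,.
\end{equation}
Each term on the left is nearly a total derivative. Let $x_c$ be the $x$-coordinate of the center of $B$, and define
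\[
\Lambda(x,y)=\int_{x_c}^x\rho(u,y)\,du\,,\qquad m(s,x,y)=\int_{x-s}^\infty|a(u,y)|^2du\,.
\]
Up to errors $O(1/k)$,
\[
\dot\Lambda=\rho\,\dot x\,,\qquad \dot m=|a_s|^2(1-\dot x)\,,\qquad \frac2k\,\frac{d}{ds}\im z=(2\dot x-1)\re z\,,
\]
where the last relation uses $\dot\theta=k(\dot x-\frac12)$. Since $z$ is bounded, integration of (\ref{three}) shows that $\Lambda-m$, like $y$, is constant up to $O(1/k)$.

Now $0\le m\le\max_{\bar B}\alpha$ and $\pa_x\Lambda\ge\min_{\bar B}\rho$. So the trajectory moves a distance at most $d+O(1/k)$, and for large $k$ it cannot reach $\pa B$. Moreover $m=0$ at $s_1$ and $m=\alpha$ at $s_2$. Thus, up to $O(1/k)$, the flow leaves $y$ unchanged and increases $\Lambda$ by $\alpha$. These two conditions determine $e^X$, because $Xy=0$, $X\Lambda=\alpha$, and $\alpha$ depends only on $y$. The same argument applies backwards from $s_2$.

\vspace{0.3cm}\noindent
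{\em Proof of} (P3): By (\ref{blind}) we have, on $B$,
\[
P^\psi\sim P^{\psi+\phi},\quad
P^{\psi_t+\phi_t}\sim P^{\psi_t+\phi_t+\chi_t},\quad
P^{\psi+\phi+\chi}\sim P^{\psi+\chi},\quad
P^{\psi_t+\chi_t}\sim P^{\psi_t}.
\]
By (\ref{equi}), the four maps in (\ref{loop}), in the order in which they act, carry the second member of each pair to the first member of the next, and finally $P^{\psi_t}$ to $P^\psi$. The four constants of proportionality combine to give $\kappa$.

\vspace{0.3cm}\noindent
{\em Proof of} (P4): Let $B_R$ denote the open ball of radius $R$ about $q_0$. Choose a point $q_0-Le\in W$, with $L>0$ and $|e|=1$, such that the line through it and $q_0$ lies in $\Omega$. For small $\epsilon<L/7$ we then have $B:=B_{3\epsilon}\subset U$ and
\begin{equation}\label{geom}
B_{4\epsilon}+Le'\subset W\,,\qquad B_{4\epsilon}+se'\subset\Omega\quad\text{for }|s|\le3L\,,
\end{equation}
for all unit vectors $e'$ in a neighborhood of $-e$. We may also assume that $\bar B\subset\Omega_\psi$.

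Fix such an $e'$ that is not parallel to $e$, which is possible since $M\ge2$. Let $\beta$ be a smooth positive function with $e'\cdot\nabla\beta=0$, and put
\[
E=\rho^{-1}e\cdot\nabla\,,\qquad E'=\rho^{-1}e'\cdot\nabla\,,\qquad Y=\beta E'\,.
\]
Choose $\zeta\in C_c^\infty(B_{4\epsilon})$ with $\int|\zeta(q+ue)|^2du=1$ for $q\in\bar B$, for example the product of a narrow longitudinal bump and a transverse cutoff. Choose $\zeta'$ likewise for $e'$. For a small $\sigma>0$ we define two packets by (P1), with $J=[0,4L]$:
\begin{align*}
\phi:&\quad\text{direction } e,&& a_s(q)=\sqrt\sigma\,\zeta\big(q-(s-L)e\big),&& s_0=0;\\
\chi:&\quad\text{direction } e',&& a_s(q)=\sqrt{\sigma\beta(q)}\,\zeta'\big(q-(s-3L)e'\big),&& s_0=4L.
\end{align*}
With $t=4L/k$, both $\phi$ and $\chi_t$ lie in $C_c^\infty(W)$, by (\ref{geom}). At the times $0$ and $t$ the four wave functions in (P3) equal $\psi+O(1/k)$ on $\bar B$, so (P3) applies for large $k$.

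The amplitude of $\phi$ crosses $\bar B$ during $0<s<2L$, and that of $\chi$ during $2L<s<4L$. We apply (P2) on each of these intervals. As $k\to\infty$,
\[
\Phi_t^{\psi+\phi}\to e^{\sigma E},\qquad
\Phi_t^{\psi+\phi+\chi}\to e^{\sigma Y}\circ e^{\sigma E},\qquad
\Phi_t^{\psi+\chi}\to e^{\sigma Y},\qquad
\Phi^\psi_t\to\mathrm{id}\,,
\]
and likewise for the inverses. For small $\sigma$ the map (\ref{loop}) therefore converges uniformly on $B_{2\epsilon}$ to
\[
h_\sigma=e^{\sigma Y}\circ e^{-\sigma E}\circ e^{-\sigma Y}\circ e^{\sigma E}\,,
\]
and $h(B_{2\epsilon})\supset B_\epsilon$ for large $k$.

Let $f\in C_c^\infty(B_\epsilon)$ with $\int f\,dP^\psi=0$. By (P3), $\int_{B_{2\epsilon}}f\circ h\,dP^\psi=0$ for all large $k$. Only the fixed measure $P^\psi$ occurs here, so we can pass to the limit and obtain $\int_{B_{2\epsilon}}f\circ h_\sigma\,dP^\psi=0$. Since
\[
f\circ h_\sigma=f-\sigma^2[E,Y]f+O(\sigma^3)
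\]
uniformly, it follows that $\int[E,Y]f\,dP^\psi=0$. Thus the linear form $f\mapsto\int[E,Y]f\,dP^\psi$ on $C_c^\infty(B_\epsilon)$ vanishes on the kernel of $f\mapsto\int f\,dP^\psi$, and so is a multiple of it. The fields $E$ and $Y$ preserve $\rho\,dq$, and hence so does their bracket. Integrating by parts, and writing $F=F^\psi$, we find
\begin{equation}\label{eigen}
[E,\beta E']F=\lambda_\beta F\quad\text{on }B_\epsilon
\end{equation}
for some constant $\lambda_\beta$.

Let $\ell$ be a linear function with $\ell(e)=1$ and $\ell(e')=0$. The functions $1$, $\ell$ and $\ell^2$ are linear combinations of the admissible choices $\beta=1$, $1+\ell^2$ and $1+(1+\ell)^2$. By (\ref{eigen}), the fields
\[
Z_j=[E,\ell^jE']=j\ell^{j-1}\rho^{-2}\,e'\cdot\nabla+\ell^j[E,E']\,,\qquad j=0,1,2,
\]
therefore satisfy $Z_jF=\lambda_jF$ with constants $\lambda_j$. Now $Z_1-\ell Z_0=\rho^{-2}e'\cdot\nabla$ and $Z_2-2\ell Z_1+\ell^2Z_0=0$. Hence
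\begin{equation}\label{two}
e'\cdot\nabla F=\rho^2(\lambda_1-\lambda_0\ell)F\,,\qquad(\lambda_2-2\lambda_1\ell+\lambda_0\ell^2)F=0\,.
\end{equation}

The admissible directions $e'$ form a nonempty open subset of the sphere, and so contain a basis of $\R^M$. The first equation, for such a basis, gives $\nabla F=bF$ with $b$ smooth. If $F$ is locally in the Sobolev space $H^s$, it is then locally in $H^{s+1}$. Thus $F$ is smooth. Either $F=0$ on $B_\epsilon$, or $F\ne0$ on an open set, in which case the second equation forces $\lambda_0=\lambda_1=\lambda_2=0$ for each $e'$. In both cases $\nabla F=0$ on $B_\epsilon$.

\vspace{0.3cm}\noindent
{\em Proof of} (P5): By (P4), property (C) is now available. Suppose first that $\Omega_\psi$ is dense in $\Omega$. Let $q_0\in\Omega$ be arbitrary, possibly a node, and choose $e$, $L$ and $B=B_{3\epsilon}\subset U$ as in (\ref{geom}). Let $q,q'\in B\cap\Omega_\psi$. Take $\phi\in C_c^\infty(W)$ from (P1), with $s_0=0$ and with $a_L\in C_c^\infty(B_{4\epsilon})$ equal to $1$ on $B$. Fix $k$ so large that, with $\tau=L/k$, the function $\phi_\tau$ has no zeros in $B$, while $\psi_t(q)$ and $\psi_t(q')$ are nonzero for $0\le t\le\tau$.

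On the polygonal path
\[
\Gamma:\quad(0,q)\to(\tau,q)\to(\tau,q')\to(0,q')
\]
the functions $\psi_t$ and $\phi_t$ have no common zero. So $\psi_t+c\phi_t$ has a zero on $\Gamma$ only if $c\in\mathbb{C}$ is a value taken there by $-\psi_t/\phi_t$. These values lie on countably many smooth curves, a null set in $\mathbb{C}$. Choose $c$ outside this set. By (C), $F^{\psi+c\phi}(q)=F^{\psi+c\phi}(q')$, and then (\ref{blind}) gives $F^\psi(q)=F^\psi(q')$. The balls $B$ cover the connected set $\Omega$, and any two that overlap share points of $\Omega_\psi$. Hence $F^\psi$ is constant.

For general $\psi$ we use the fact that $\psi_t(q)$ cannot vanish on a set $I\times O$, with $I$ an open interval and $O\subset\Omega$ a ball. This unique continuation property is known, see \cite{fll} and the references there, and it has a short proof in our setting. Suppose it fails. Take a Gevrey bump function $\eta\ge0$, supported in $I$, with integral one and $\sup|\eta^{(j)}|\le C^{j+1}(j!)^{3/2}$, and put $f=\int\eta(t)\psi_t\,dt$. Then $H^jf=(-i)^j\int\eta^{(j)}(t)\psi_t\,dt$ vanishes on $O$, and the series
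\[
u(y,\cdot)=\sum_{j\ge0}\frac{y^{2j}}{(2j)!}\,(2H)^jf
\]
converges in every $\|\cdot\|_n$ for all real $y$, because $(2j)!\ge(j!)^2$. By (\ref{ell}), $u$ is a smooth solution of $(\pa_y^2+\Delta)u=2Vu$ on $\R\times\Omega$, and it vanishes on $\R\times O$. A solution of such an elliptic equation, with locally bounded $V$ on a connected open set, is zero if it vanishes on a nonempty open subset \cite{aron}. So $f=0$. Letting the support of $\eta$ shrink to a point gives $\psi=0$, a contradiction.

For each ball $O$ in a countable base of $\Omega$, the set of times at which $\psi_t|_O=0$ is thus closed and nowhere dense. By Baire's theorem there are arbitrarily small $t$ for which $\Omega_{\psi_t}$ is dense. Given $q,q'\in\Omega_\psi$, for a sufficiently small such $t$ we get from (C) and the first case that
\[
F^\psi(q)=F^{\psi_t}(q)=F^{\psi_t}(q')=F^\psi(q')\,.
\]
This completes the proof of Theorem \ref{t1}.

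\section{Uniqueness and finite range}\label{range}

For functionals of finite range the line is no exception.

\begin{theorem}\label{t2}
Let $M\ge1$. If $P$ is equivariant and has finite range, in particular if it is weakly local, then $P=P_e$.
\end{theorem}

For $M\geq2$ this follows from Theorem \ref{t1} and Example 1. Let $M=1$, so that $\Omega=\R$, and let $r$ be the range. We show in turn:
\begin{itemize}
\item[(L1)] On each component of $\Omega_\psi$ we have $F^\psi(q)=C\exp\big(\lambda\int^q|\psi|^2\big)$, with constants $C\ge0$ and $\lambda$.
\item[(L2)] $F^\psi$ is constant on any interval $[b,b']\subset\Omega_\psi$ with $b'-b>2r$.
\item[(L3)] $F^\psi$ is constant on $\Omega_\psi$.
\end{itemize}

\noindent
{\em Proof of} (L1): Let $q_0\in\Omega_\psi$, and take $B$, $\zeta$ and $E$ as in the proof of (P4), with $e=1$. Let $U=B$, let $W$ consist of all points farther than $r$ from $B$, and let $L>r+7\epsilon$. Define $\phi$ by (P1) with $a_s(q)=\sqrt\sigma\,\zeta(q-s+L)$ and $s_0=0$. Define $\chi$ with the same direction, the amplitude $-a_s$, and $s_0=2L$. Then (P3) applies with $t=2L/k$.

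This time $(\phi+\chi)_{s/k}\simeq0$. By (P2), $\Phi_t^{\psi+\phi}$ and $\Phi_t^{\psi+\chi}$ both tend to $e^{\sigma E}$, while the other two flows in (\ref{loop}) tend to the identity. So $h\to e^{2\sigma E}$. The argument leading to (\ref{eigen}), now at first order in $\sigma$, gives $EF^\psi=\lambda F^\psi$ near $q_0$. This equation has the stated solutions, and their constants match on overlapping intervals.

\vspace{0.3cm}\noindent
{\em Proof of} (L2): We may assume $C>0$. Replace $\psi$ by $(1+\eta)\psi$, where $\eta\ge0$ is a nonzero smooth function supported in $(b+r,b'-r)$. By finite range, $F^\psi$ changes only by a common positive factor on a neighborhood of $\{b,b'\}$. So both $\lambda$ and $\log\big(F^\psi(b')/F^\psi(b)\big)=\lambda\int_b^{b'}|\psi|^2$ are unchanged. Since the integral increases, $\lambda=0$.

\vspace{0.3cm}\noindent
{\em Proof of} (L3): Let $q,q'\in\Omega_\psi$ be interior points of a compact interval $I$ of length greater than $2r$. Take a packet $\phi$ from (P1) that is supported farther than $r$ from $I$ at $s_0=0$, and whose amplitude equals $1$ on $I$ at some later $s$. As in the proof of (P5), there are $k$, $\tau$ and $c$ such that $\Psi=\psi+c\phi$ has no nodes on the connected set
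\[
\Gamma=\big([0,\tau]\times\{q,q'\}\big)\cup\big(\{\tau\}\times I\big)\,.
\]
By (L1) and (\ref{F}), the function $f(t,x)=F^{\Psi_t}(x)$ is smooth away from the nodes and satisfies $\pa_tf+v^{\Psi_t}\pa_xf=0$. For the same reasons, near any such point $\pa_xf$ vanishes either everywhere or nowhere. By (L2) it vanishes on $\{\tau\}\times I$, and hence on all of $\Gamma$. So $f$ is constant on $\Gamma$, and $F^\Psi(q)=F^\Psi(q')$. Finite range then gives $F^\psi(q)=F^\psi(q')$.

\section{Uniqueness and universal equivariance}\label{univ}

We now drop all locality assumptions, and ask instead that one functional be equivariant for several time-independent potentials. The masses stay fixed. In this section $\D$ is the Schwartz space, which is invariant under all the evolutions that occur.

\begin{theorem}\label{t3}
Let $M\ge2$. Suppose that $P$ is equivariant for every real $V\in C_c^\infty(\R^M)$, including $V=0$, and for $V=\frac12q_j^2$, $j=1,\dots,M$. Then $P=P_e$.
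\end{theorem}

Locally on $\Omega_\psi$ we write $\psi=Re^{iS}$. The proof has three parts.
\begin{itemize}
\item[(U1)] For all $\psi$ and all $i\ne j$ we have $X^\psi_{ij}F^\psi=0$ on $\Omega_\psi$, where
\begin{equation}\label{X}
X_{ij}^\psi=\pa_i\Big(\frac{\pa_j^2R}{R}\Big)\,\pa_i-\pa_j\Big(\frac{\pa_i^2R}{R}\Big)\,\pa_j\,.
\end{equation}
\item[(U2)] $F^\psi$ is locally constant.
\item[(U3)] $F^\psi$ is constant.
\end{itemize}

\noindent
{\em Proof of} (U1): With $p_j=-i\pa_j$, put
\[
T_j=\tfrac12p_j^2\,,\qquad N_j=\tfrac12q_j^2\,,\qquad D_j=\tfrac12(q_jp_j+p_jq_j)\,,\qquad T=\textstyle\sum_jT_j\,.
\]
The operators $T_j,N_j,D_j$ are the generators of the metaplectic representation of the $3M$-dimensional Lie group $G=Mp(2,\R)^M$ \cite{folland}. For Schwartz $\psi$, the map $g\mapsto g\psi$ from $G$ to the Schwartz space is smooth. Since
\begin{equation}\label{comm}
i[T,N_j]=D_j\,,\qquad i[T,D_j]=2T_j\,,
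\end{equation}
the Hamiltonians $K=T,\,T+N_1,\dots,T+N_M$ generate the Lie algebra of $G$.

We first show that $F^{g\psi}$ is automatically smooth in $g$, using the usual argument for Chow's theorem \cite{chow}. Call a product of factors $e^{-itK}$, with $K$ among these Hamiltonians, a {\em word}, and call the sum of the $|t|$ its duration. Fix $\psi$ and $q_0\in\Omega_\psi$. For $g$ near $1$ the velocity $v^{g\psi}$ is smooth and bounded near $q_0$. So there is a $\tau>0$ such that trajectories starting near $q_0$ exist along all words of duration less than $7M\tau$.

The operators $wKw^{-1}$, with $w$ a word of duration less than $\tau$, span the Lie algebra. Indeed, differentiating with respect to the times in $w$ shows that their span contains all iterated commutators. Choose a basis $w_lK_lw_l^{-1}$ among them. Then
\[
(s_1,\dots,s_{3M})\mapsto g=\prod_lw_l\,e^{-is_lK_l}\,w_l^{-1}
\]
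parametrizes a neighborhood of $1$ in $G$. Following the Bohmian motion along this word, starting from $\psi$, gives a local diffeomorphism $\Theta_g$ near $q_0$. It is smooth in $(g,q)$, and $\Theta_1=\mathrm{id}$. By (\ref{F}), $F^{g\psi}=F^\psi\circ\Theta_g^{-1}$. Thus $\mathbf F(g,q)=F^{g\psi}(q)$ is, near $(1,q_0)$, a smooth function of $g$ with values in the generalized functions of $q$.

For any $K$ in the span of the generators, let $\delta_K$ be the vector field on $G$ given by $(\delta_Kf)(g)=\frac{d}{dt}f(e^{-itK}g)|_{t=0}$. It is linear in $K$, and $[\delta_K,\delta_{K'}]=\delta_{i[K,K']}$. Regard the modulus $R$ and the phase $S$ of $g\psi$ as functions of $(g,q)$, and put $\cL=\delta_T+\nabla S\cdot\nabla$. Differentiating (\ref{F}) in time, for $T$ and for $T+N_j$, gives
\[
\cL\,\mathbf F=0\,,\qquad(\cL+\delta_{N_j})\mathbf F=0\,.
\]
So $\mathbf F$ is annihilated by $\cL$, by the $\delta_{N_j}$, and by all their brackets. From $\delta_KS=-\re(Kg\psi/g\psi)$ we have
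\[
\delta_{N_j}S=-\tfrac12q_j^2\,,\qquad\delta_{D_j}S=-q_j\pa_jS\,,\qquad\delta_{T_j}S=\frac{\pa_j^2R}{2R}-\tfrac12(\pa_jS)^2\,.
\]
With (\ref{comm}), and the abbreviation $\cL_j=\delta_{T_j}+(\pa_jS)\pa_j$, these give successively
\[
[\cL,\delta_{N_j}]=\delta_{D_j}+q_j\pa_j\,,\qquad
[\cL,\delta_{D_j}+q_j\pa_j]=2\cL_j\,,\qquad
[\cL_j,\cL_i]=\tfrac12X_{ij}^{g\psi}\,.
\]
For the last identity we used $[T_i,T_j]=0$ and $\cL_j(\pa_iS)=\frac12\pa_i(\pa_j^2R/R)$. The resulting field contains no derivative along $G$, so we may set $g=1$ in $X_{ij}^{g\psi}\mathbf F=0$.

\vspace{0.3cm}\noindent
{\em Proof of} (U2): The fields (\ref{X}) may vanish, as they do for product states. We obtain further fields by evolving for a short time in a suitable potential. Fix $q_0\in\Omega_\psi$ and $i\ne j$. For $V\in C_c^\infty(\R^M)$ let $\psi^V_t$ and $\Phi^V_t$ be the wave function and the Bohm flow that start from $\psi$. By (U1) and (\ref{F}), for small $t$ the smooth field
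\[
Z_t^V=(D\Phi_t^V)^{-1}\big(X_{ij}^{\psi_t^V}\circ\Phi_t^V\big)
\]
annihilates $F^\psi$ near $q_0$.

Put $y=q-q_0$, and choose $V=y_iy_j^4$ near $q_0$. Taylor expansion in $t$ gives
\[
\psi^V_t-\psi_t^0=-itV\psi-\tfrac12t^2(TV+VT+V^2)\psi+O(t^3)\,.
\]
Since $\frac14\Delta V=3y_iy_j^2$, it follows that
\begin{equation}\label{log}
\log(\psi_t^V/\psi_t^0)=3t^2y_iy_j^2+t\,O(|y|^5)+t^2\,O(|y|^4)+O(t^3)\,.
\end{equation}
The remainders are smooth and may be differentiated in $y$.

Along the trajectories starting at $q_0$ we have $y=O(t)$. There, all $y$-derivatives of (\ref{log}) of order at most three are $O(t^3)$, except that $\pa_i\pa_j^2$ gives $6t^2+O(t^3)$. In particular the two velocity fields, and their first derivatives, differ by $O(t^3)$. By Gronwall's inequality, $\Phi_t^V(q_0)-\Phi_t^0(q_0)$ and $D\Phi_t^V(q_0)-D\Phi_t^0(q_0)$ are then $O(t^3)$. In terms of $u=\log R$, with subscripts on $u$ denoting derivatives,
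\[
X_{ij}=(u_{ijj}+2u_ju_{ij})\,\pa_i-(u_{iij}+2u_iu_{ij})\,\pa_j\,.
\]
Consequently
\[
(Z_t^V-Z_t^0)(q_0)=6t^2\,\pa_i+O(t^3)\,.
\]
Do this for every $i$, with some $j\neq i$, and fix a small $t>0$. We obtain $M$ smooth fields that annihilate $F^\psi$ and are linearly independent near $q_0$. Hence $\nabla F^\psi=0$ there.

\vspace{0.3cm}\noindent
{\em Proof of} (U3): Let $q\ne q'$ be points of $\Omega_\psi$, and let $\Gamma$ be the segment joining them. We will remove the nodes from $\Gamma$ by a small perturbation. Choose $\tau>0$ such that the free trajectories from $q$ and $q'$ exist on $[0,\tau]$. For $0<s<\tau$ and real $V\in C_c^\infty(\R^M)$, put
\[
w_{s,V}(\lambda)=e^{isT}e^{-is(T+\lambda V)}\,.
\]
By the Dyson series this operator is smooth in $\lambda$ on every Sobolev space. We have $w_{s,V}(0)=1$ and
\[
\xi_{s,V}:=w_{s,V}'(0)\psi=-i\int_0^se^{itT}V\psi^0_t\,dt\,.
\]

For each $x\in\R^M$ the numbers $\xi_{s,V}(x)$ span $\mathbb{C}$ over $\R$. Otherwise they would all lie on one real line through the origin, and so would
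\[
\pa_s\xi_{s,V}(x)=c_s\int e^{-i|x-y|^2/2s}\,V(y)\,\psi_s^0(y)\,dy\,,
\]
where $c_s\ne0$ is a constant. As $V$ is arbitrary, the phase of $e^{-i|x-y|^2/2s}\psi^0_s(y)$ would be locally constant in $y$ away from the nodes. That is, $v^{\psi_s^0}(y)=(y-x)/s$. This is impossible for $y\in\Omega_\psi\setminus\{x\}$, where the left hand side stays bounded as $s\to0$.

By compactness there are finitely many pairs $(s_l,V_l)$, $l=1,\dots,n$, such that the $\xi_{s_l,V_l}(x)$ span $\mathbb{C}$ at every $x\in\Gamma$. Put
\[
\psi^\lambda=w_{s_n,V_n}(\lambda_n)\cdots w_{s_1,V_1}(\lambda_1)\,\psi\,,\qquad\lambda\in\R^n\,.
\]
For $\lambda$ near $0$, the map $(\lambda,x)\mapsto\psi^\lambda(x)$ from $\R^n\times\Gamma$ to $\mathbb{C}$ is a submersion. Its zero set is a manifold of dimension $n-1$, whose projection to $\R^n$ has measure zero. So there are arbitrarily small $\lambda$ for which $\psi^\lambda$ has no zero on $\Gamma$. For these, (U2) gives $F^{\psi^\lambda}(q)=F^{\psi^\lambda}(q')$.

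The Bohmian motion along the evolution from $\psi$ to $\psi^\lambda$ returns $q$ and $q'$ to themselves when $\lambda=0$. For small $\lambda$ it therefore takes them into fixed small balls about $q$ and $q'$ on which $\psi^\lambda$ has no zeros. By (\ref{F}) and (U2),
\[
F^\psi(q)=F^{\psi^\lambda}(q)=F^{\psi^\lambda}(q')=F^\psi(q')\,.
\]

\section{Uniqueness and heredity}\label{her}

We return to a single Hamiltonian as in Section \ref{bm}, and split the system into two parts, $q=(x,y)\in\R^{M_1}\times\R^{M_2}$ with $M_1,M_2\ge1$. Following \cite{gs}, call $P$ {\em hereditary} if the conditional distribution of each part, given the other, depends only on its conditional wave function. Precisely, there is a map $K$ from functions of $x$ to measures such that, for every $\psi$, $y\mapsto K[\psi(\cdot,y)]$ is a version of $P^\psi(dx\,|\,y)$, and likewise with $x$ and $y$ exchanged. These maps may be arbitrarily nonlocal.

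\begin{theorem}\label{t4}
Suppose that $P$ is equivariant and hereditary, and that each $P^\psi$ has a density $p^\psi$ that is positive almost everywhere on $\Omega_\psi$. Then $P=P_e$.
\end{theorem}

\noindent
{\em Proof}: By Theorem \ref{t1} it suffices to find a blind spot at each $q_0\in\Omega$. Take a bounded open box $U=U_1\times U_2\subset\Omega$ containing $q_0$, and a nonempty open box $W=W_1\times W_2\subset\Omega$ with $W_1\cap U_1=W_2\cap U_2=\emptyset$. Adding $\phi\in C_c^\infty(W)$ to $\psi$ changes neither $\psi(\cdot,y)$ for $y\in U_2$ nor $\psi(x,\cdot)$ for $x\in U_1$. The corresponding conditional densities are therefore unchanged, so
\[
\frac{p^{\psi+\phi}(x,y)}{p^\psi(x,y)}=\gamma_1(x)=\gamma_2(y)\qquad\text{a.e.\ on }U\cap\Omega_\psi\,,
\]
where $\gamma_1$ and $\gamma_2$ are the ratios of the marginal densities. Hence the ratio is a.e.\ equal to a positive constant on each open box contained in $U\cap\Omega_\psi$.

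Let $I\times J$ and $I'\times J'$ be two such boxes, both inside a box in $U$ in which $\Omega_\psi$ is dense. Then $I\times J'$ meets $\Omega_\psi$ in a set of positive measure. On that set $\gamma_1$ equals the first constant and $\gamma_2$ the second, so the constants agree. A ball $B\subset U$ in which $\Omega_\psi$ is dense is connected, and is covered by open boxes in which $\Omega_\psi$ is dense. So the ratio is a.e.\ constant on $B\cap\Omega_\psi$, which is (\ref{blind}). This proves the theorem.

\vspace{0.3cm}

All of these results concern scalar wave functions with no permutation symmetry imposed. We have not treated spin, or functionals defined only on bosonic or fermionic wave functions. Nor do the results decide whether the Bohmian motion is ergodic over a given ergodic component of the Schr\"odinger dynamics, another question discussed in \cite{gs}, since the proofs compare wave functions from different components. They do show what any alternative to quantum equilibrium must look like when $M\ge2$: there must be a configuration near which its relative probabilities are sensitive to the wave function in every open region of configuration space.

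\end{document}
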